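\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Brownian motion in Minkowski normed spaces\\ via the Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
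Brownian motion in a Minkowski normed space, introduced by Ohta, Rehmeier and Suzuki, solves a singular McKean--Vlasov equation and has the Finsler heat kernel as its marginal densities. We give an elementary proof of their main theorem under the original hypotheses: the process exists, is unique in law, has the nonlinear Markov property, and is a strong solution after every positive time. The proof rests on the observation that the Legendre map of the norm removes the singular drift and turns the process into a martingale with bounded diffusion coefficient. From there on, textbook It\^o calculus suffices. Neither the superposition principle nor the extremality theory for linearized Fokker--Planck equations is needed.
\end{abstract}

\section{Introduction}

\subsection{Framework and goal}

Standard Brownian motion has the Gaussian heat kernel as its marginal densities, and it is a martingale. For a general norm on $\R^d$, a process with the analogue of the first property was recently constructed by Ohta, Rehmeier and Suzuki \cite{ORS}. Their process has a singular drift, so the second property seems to be lost. We show that it survives in the dual space, and that the whole construction can be based on it.

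\paragraph{The Finsler heat kernel.}
Let $\|\cdot\|$ be a possibly asymmetric Minkowski norm on $\R^d$, let $Q:=\|\cdot\|^2/2$, and let $Q^*(y):=\sup_x\{x\cdot y-Q(x)\}$. The Finsler heat equation $\partial_tu=\frac12\divv(\nabla Q^*(\nabla u))$ is in general nonlinear, but it has the explicit fundamental solution
\begin{equation}\label{eq:kernel}
f^z_Q(t,x):=\frac{1}{Z_Q\,t^{d/2}}\exp\biggl(-\frac{Q(z-x)}{t}\biggr),
\qquad Z_Q:=\int_{\R^d}e^{-Q}\,\dd x
\end{equation}
(see \cite[Example 4.3]{OS}). We use only this formula, and never the equation.

\paragraph{Goal.}
The proof in \cite{ORS} passes back and forth between stochastic and partial differential equations. The kernel is shown to solve a nonlinear Fokker--Planck equation and is lifted to a process by the superposition principle \cite{Figalli,Trevisan}. A comparison with Bessel processes leads to pathwise uniqueness for a linearized SDE. A second use of the superposition principle converts this into uniqueness for a linear Fokker--Planck equation. That is reformulated as an extremality property, to which the general theory of \cite{ABR,RR} applies. Our goal is a direct proof which needs none of these passages.

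\subsection{Main results}

\paragraph{Setting.}
Throughout, $d\ge2$ and $Q:\R^d\to[0,\infty)$ satisfies the hypotheses of \cite{ORS}:
\begin{enumerate}
\item[(H1)] $Q(cx)=c^2Q(x)$ for $c>0$ and $x\in\R^d$;
\item[(H2)] $Q\in C^1(\R^d)\cap C^3(\R^d\setminus\{0\})$;
\item[(H3)] $\lambda I\le D^2Q\le\Lambda I$ on $\R^d\setminus\{0\}$, for some $0<\lambda\le\Lambda<\infty$.
\end{enumerate}

\paragraph{The McKean--Vlasov SDE.}
Let $\mathfrak C$ be the class of $\varphi\in C^1(\R^d)$ which are $C^2$ on $\{\nabla\varphi\ne0\}$. For $\varphi\in\mathfrak C$, set
\[
a(x,\varphi):=\tfrac12D^2Q^*\bigl(\nabla\varphi(x)\bigr),\qquad
b_i(x,\varphi):=\partial_ja_{ij}(x,\varphi)
\]
where $\nabla\varphi(x)\ne0$, and $a:=\frac12I$, $b:=0$ elsewhere. The equation in question is
\begin{equation}\label{eq:MV}
\left\{
\begin{aligned}
\dd X_t&=b\bigl(X_t,u(t)\bigr)\,\dd t+\sqrt{2a\bigl(X_t,u(t)\bigr)}\,\dd W_t,\\
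\Law(X_t)&=u(t,x)\,\dd x,\quad t>0.
\end{aligned}
\right.
\end{equation}
We give a new proof of the following result, which is \cite[Theorem 1]{ORS}.

\begin{introtheorem}[see Theorems \ref{thm:existence}, \ref{thm:uniqueness} and Proposition \ref{prop:strong}]\label{thm:main}
For every $z\in\R^d$, equation \eqref{eq:MV} has a weak solution $X^z$ with $X^z_0=z$ and $u=f^z_Q$, and such a solution is unique in law. The path laws $\{\Law(X^z)\}_{z\in\R^d}$ constitute a nonlinear Markov process, in the sense of Definition \ref{def:core}. Each $X^z$ is a strong solution after every time $s>0$.
\end{introtheorem}

The second main result of \cite{ORS} follows in a few more lines.

\begin{introtheorem}[see Theorem \ref{thm:Bessel}]\label{thm:main2}
The process $(\|z-X^z_t\|)_{t\ge0}$ is a $d$-dimensional Bessel process started at $0$.
\end{introtheorem}

\paragraph{Outline of the proof of Theorem \ref{thm:main}.}
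For $u=f^z_Q$, the generator of $z-X$ is $\frac12L$, where $Lg=\divv((D^2Q)^{-1}\nabla g)$. Since $(D^2Q)^{-1}\nabla\partial_iQ$ is a constant vector, we have $L\partial_iQ=0$. Hence the equation for $Y:=\nabla Q(z-X)$ has no drift. Up to the sign of $W$, it reads
\[
\dd Y_t=\Sigma(Y_t)\,\dd W_t,\qquad \Sigma:=(D^2Q)^{1/2}\circ(\nabla Q)^{-1}.
\]
The coefficient $\Sigma$ is bounded, and it is $C^1$ away from the origin.

\smallskip
\emph{Existence.}
We mollify $Q$ itself, rather than the coefficients or the kernel. For a smooth convex potential, one integration by parts gives the marginals of the corresponding martingale exactly. With no drift to control, tightness and the passage to the limit are routine.

\smallskip
\emph{Uniqueness.}
The Lyapunov function $Q-\log Q$ keeps $Y$ away from the origin at positive times. By the theory of Lipschitz equations, the path after time $s>0$ is then a fixed function of the position at time $s$ and the subsequent noise. This one representation gives uniqueness, the nonlinear Markov property and strong solvability.

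\paragraph{Literature comparison.}
Theorems \ref{thm:main} and \ref{thm:main2} are due to \cite{ORS}. From that paper we also keep the formula \eqref{eq:frozen} for the coefficients, the radial identities behind Theorem \ref{thm:main2}, and the plan of localizing away from a singular point which is never hit. In \cite{ORS} this localization treats the drift as locally Lipschitz. That is true for $Q\in C^4(\R^d\setminus\{0\})$, but can fail under (H2) (Example \ref{ex:rough}). After the Legendre transform the issue does not arise.

Removing a drift by harmonic coordinates is the method of Zvonkin \cite{Zvonkin}. The coordinates $\nabla Q$ are familiar from diffusions on Hessian manifolds \cite{Kolesnikov} and from mirror Langevin dynamics \cite{Chewi,ZPFP}. In fact, $e^{-\tau}Y_{e^{2\tau}}$ is the dual form of the Newton--Langevin diffusion of \cite{Chewi} with potential $Q$. The integration by parts \eqref{eq:Stein} is Fathi's construction of Stein kernels from moment maps \cite{Fathi}; see \cite{FM} for the associated stationary diffusions. Real-valued martingales with prescribed self-similar marginals were constructed by Madan and Yor \cite{MY}, and driftless equations with $0$-homogeneous coefficients and a Bessel radial part appear in \cite{GMW}. Smoothing followed by compactness is the classical route to weak solutions \cite{SV}, and it also underlies \cite{Figalli,Trevisan}. The Lyapunov argument is Khasminskii's test \cite{Khasminskii}. Our contribution is to bring these ideas to bear on \eqref{eq:MV}.

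\paragraph{Organization.}
Section \ref{sec:Legendre} removes the drift, and Section \ref{sec:existence} proves existence. The uniqueness theorem is stated in Section \ref{sec:Markov} and proved in Section \ref{sec:proof}. Section \ref{sec:strong} treats strong solutions and the radial part. Section \ref{sec:example} contains an example, on which the proofs do not depend.

\subsection{Notation}

We write $|x|$ and $x\cdot y$ for the Euclidean norm and inner product, put $\R^d_*:=\R^d\setminus\{0\}$, and sum over repeated indices. Square roots of matrices are symmetric and positive. The law of $\xi$ is $\Law(\xi)$, and $\xi\sim\xi'$ means $\Law(\xi)=\Law(\xi')$. The space $\Cscr:=C([0,\infty);\R^d)$ carries the topology of locally uniform convergence, the evaluations $\pi_t(w):=w(t)$ and the shifts $\Pi_t(w):=w(t+\cdot)$.

A \emph{solution} to an SDE is a continuous adapted process, on some stochastic basis $(\Omega,\Fscr,(\Fscr_t),\Pbb)$ with a $d$-dimensional $(\Fscr_t)$-Brownian motion $W$, for which the integrals exist and the equation holds a.s. We set $W^{(s)}:=W_{s+\cdot}-W_s$.

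\section{The linearized SDE as a driftless equation}\label{sec:Legendre}

\subsection{The Legendre map}

On $\R^d_*$ we define
\[
A:=(D^2Q)^{-1},\qquad B_i:=\partial_jA_{ij},\qquad \Sigma:=(D^2Q)^{1/2}\circ\nabla Q^*,
\]
and we set $A(0):=\Sigma(0):=I$ and $B(0):=0$.

\begin{lemma}[Properties of the Legendre map]\label{lem:Q}\
\begin{enumerate}[(i)]
\item The map $\nabla Q$ is a positively $1$-homogeneous bi-Lipschitz bijection of $\R^d$ with inverse $\nabla Q^*$. It is a $C^2$-diffeomorphism of $\R^d_*$, where $(D^2Q^*)\circ\nabla Q=A$.
\item The matrices $A,\Sigma$ and their inverses are bounded. On $\R^d_*$ they are $C^1$ and positively $0$-homogeneous, and $|B(x)|+|\nabla\Sigma(x)|\le C/|x|$.
\item We have $x\cdot\nabla Q(x)=2Q(x)$, $A(x)\nabla Q(x)=x$ and $\lambda|x|^2\le2Q(x)\le\Lambda|x|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating (H3) along segments shows that $\nabla Q$ is $\Lambda$-Lipschitz, that $(\nabla Q(x)-\nabla Q(x'))\cdot(x-x')\ge\lambda|x-x'|^2$, and that $Q$ obeys the bounds in (iii). For each $y$, the function $x\cdot y-Q(x)$ attains its maximum, so $\nabla Q$ is onto, and its inverse is $\nabla Q^*$ by convex duality. The inverse function theorem and (H1) give the rest of (i) and (ii); note that $B$ and $\nabla\Sigma$ are continuous and $(-1)$-homogeneous on $\R^d_*$. The identities in (iii) are Euler's relations for $Q$ and $\nabla Q$.
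\end{proof}

Since $\nabla f^z_Q(t,x)=t^{-1}f^z_Q(t,x)\nabla Q(z-x)$ and $D^2Q^*$ is $0$-homogeneous, we have $f^z_Q(t)\in\mathfrak C$ and
\begin{equation}\label{eq:frozen}
a\bigl(x,f^z_Q(t)\bigr)=\tfrac12A(z-x),\qquad b\bigl(x,f^z_Q(t)\bigr)=-\tfrac12B(z-x)
\end{equation}
for all $t>0$. Inserting the kernel into \eqref{eq:MV} therefore gives the \emph{linearized SDE}
\begin{equation}\label{eq:X}
\dd X_t=-\tfrac12B(z-X_t)\,\dd t+A^{1/2}(z-X_t)\,\dd W_t.
\end{equation}
Replacing $(X,W)$ by $(z-X,-W)$ turns it into the first of the two equations
\begin{align}
\dd V_t&=\tfrac12B(V_t)\,\dd t+A^{1/2}(V_t)\,\dd W_t,\label{eq:V}\\
\dd Y_t&=\Sigma(Y_t)\,\dd W_t.\label{eq:Y}
\end{align}

\subsection{Removal of the drift}

\begin{proposition}[Legendre transform of the SDE]\label{prop:Legendre}
Let $V$ be a continuous adapted process with $V_0\ne0$ a.s., and let $Y:=\nabla Q(V)$. Then $V$ solves \eqref{eq:V} if and only if $Y$ solves \eqref{eq:Y} with the same $W$. In that case, a.s.\ neither process ever vanishes.
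\end{proposition}

\begin{proof}
For $g\in C^2(\R^d_*)$, let $Lg:=\divv(A\nabla g)=\tr(AD^2g)+B\cdot\nabla g$. Write $g=h\circ\nabla Q$ with $h\in C^2(\R^d_*)$. The chain rule gives $A\nabla g=(\nabla h)\circ\nabla Q$, and so
\begin{equation}\label{eq:key}
Lg=\tr(\Sigma^2D^2h)\circ\nabla Q,\qquad A^{1/2}\nabla g=(\Sigma\nabla h)\circ\nabla Q.
\end{equation}
Assume that one of the two equations holds. Apply It\^o's formula to $g(V)$ in the case of \eqref{eq:V}, and to $h(Y)$ in the case of \eqref{eq:Y}. By \eqref{eq:key}, the outcome is the same:
\begin{equation}\label{eq:Ito}
\dd g(V_t)=\tfrac12Lg(V_t)\,\dd t+(A^{1/2}\nabla g)(V_t)\cdot\dd W_t,
\end{equation}
up to the exit time of $V$ from any compact subset of $\R^d_*$.

Consider $H:=Q-\log Q\ge1$, whose sublevel sets are compact subsets of $\R^d_*$. By Lemma \ref{lem:Q}(iii) and $d\ge2$,
\[
LH=\divv\Bigl(x-\frac{x}{Q}\Bigr)=d-\frac{d-2}{Q}\le d.
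\]
Let $\tau_k:=\inf\{t\ge0\,|\,H(V_t)\ge k\}$. We take $g=H$ in \eqref{eq:Ito}, stop at $T\wedge\tau_k$, and integrate over the event $\{H(V_0)\le m\}$. This yields
\[
k\,\Pbb\bigl(\tau_k\le T,\ H(V_0)\le m\bigr)\le m+\frac{Td}{2},\qquad k>m.
\]
As $m$ and $T$ are arbitrary, $\tau_k\uparrow\infty$ a.s. Thus $V$ and $Y$ never vanish, and \eqref{eq:Ito} holds for all times. For $g(x)=x_i$ it is the $i$-th component of \eqref{eq:V}. For $g=\partial_iQ$, that is, $h(y)=y_i$, it is the $i$-th component of \eqref{eq:Y}.
\end{proof}

\section{Solving the McKean--Vlasov equation}\label{sec:existence}

\begin{definition}[Weak solutions; see Definition 3.1 in \cite{ORS}]\label{def:MV}
A \emph{weak solution} to \eqref{eq:MV} consists of probability densities $u(t)\in\mathfrak C$, $t>0$, and a solution $X$ to the first line of \eqref{eq:MV}, such that the second line holds and
\[
\E\int_0^T\Bigl(\bigl|b\bigl(X_t,u(t)\bigr)\bigr|+\bigl|a\bigl(X_t,u(t)\bigr)\bigr|\Bigr)\,\dd t<\infty,\qquad\forall T>0.
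\]
\end{definition}

\begin{theorem}[Existence]\label{thm:existence}
For every $z\in\R^d$, there is a weak solution $X^z$ to \eqref{eq:MV} with $X^z_0=z$ and $u=f^z_Q$.
\end{theorem}

We rely on two textbook facts about the equation $\dd Y_t=\sigma(t,Y_t)\,\dd W_t$, where $\sigma$ is bounded and continuous.
\begin{enumerate}
\item[(F1)] \emph{It\^o's theorem} \cite[Sections V.11--V.13]{RW}. Let $\sigma$ be Lipschitz in $y$, uniformly in $t$. Given $W$ and an $\Fscr_0$-measurable $Y_0$, there is a unique solution. It is adapted to the completed filtration generated by $Y_0$ and $W$, and it equals $F_\sigma(Y_0,W)$ for a Borel map $F_\sigma:\R^d\times\Cscr\to\Cscr$ depending only on $\sigma$. A process which starts from $Y_0$ and solves the equation up to a stopping time agrees with it up to that time.
\item[(F2)] \emph{Kolmogorov's backward equation} \cite[Chapter 5, Sections 5--6]{Friedman}. Let $\sigma$ also have bounded continuous $y$-derivatives of all orders, and let $\varphi\in C^\infty_c(\R^d)$ and $T>0$. Let $v(t,y)$ be the expectation of $\varphi(Y_T)$ for the solution started from $y$ at time $t\le T$. Then $v$ is bounded and continuous, and $\E\varphi(Y_T)=\E v(0,Y_0)$ for every solution. For $t<T$, $v$ is $C^{1,2}$, its derivatives grow at most polynomially in $y$, uniformly in $t$, and $\partial_tv+\frac12\tr(\sigma\sigma^TD^2v)=0$.
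\end{enumerate}

\subsection{Smooth potentials}

For a uniformly convex function $U\in C^1(\R^d)$, let $\xi_U$ be a random vector with density proportional to $e^{-U}$, and let $\eta_U:=\nabla U(\xi_U)$. By (H1), $f^z_Q(t)$ is the density of $z-\sqrt t\,\xi_Q$. We are therefore looking for a solution to \eqref{eq:Y} with $Y_t\sim\sqrt t\,\eta_Q$. The smooth version of this problem needs no homogeneity.

\begin{lemma}[Exact marginals]\label{lem:smooth}
Let $U\in C^\infty(\R^d)$ satisfy $D^2U\ge\lambda I$ and have bounded derivatives of every order $\ge2$. Let $\Sigma_U:=(D^2U)^{1/2}\circ(\nabla U)^{-1}$ and $c_t:=\sqrt{t+\varepsilon}$, where $\varepsilon>0$. Then the solution to
\[
\dd Y_t=\Sigma_U(Y_t/c_t)\,\dd W_t,\qquad Y_0\sim c_0\,\eta_U,
\]
satisfies $Y_t\sim c_t\,\eta_U$ for all $t\ge0$.
\end{lemma}

\begin{proof}
As in Lemma \ref{lem:Q}, $\nabla U$ is a diffeomorphism of $\R^d$. The map $\Sigma_U$ and all its derivatives are bounded, so (F1) and (F2) apply. Write $\eta:=\eta_U$; it has Gaussian tails. If $h\in C^2(\R^d)$ has derivatives of polynomial growth, then the divergence of $e^{-U}(\nabla h)\circ\nabla U$ has integral zero, which means that
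\begin{equation}\label{eq:Stein}
\E\bigl[\eta\cdot\nabla h(\eta)\bigr]=\E\bigl[\tr\bigl(\Sigma_U^2(\eta)D^2h(\eta)\bigr)\bigr].
\end{equation}
Take $\varphi,T,v$ as in (F2), and use \eqref{eq:Stein} with $h(y)=v(t,c_ty)$. With all derivatives of $v$ evaluated at $(t,c_t\eta)$, we obtain
\[
\frac{\dd}{\dd t}\E\,v(t,c_t\eta)
=\E\Bigl[\partial_tv+\frac{\eta\cdot\nabla v}{2c_t}\Bigr]
=\E\Bigl[\partial_tv+\frac12\tr\bigl(\Sigma_U^2(\eta)D^2v\bigr)\Bigr]=0.
\]
Hence $\E\varphi(Y_T)=\E v(0,c_0\eta)=\E v(T,c_T\eta)=\E\varphi(c_T\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

\begin{proof}
\emph{Step 1: Smoothing.}
Let $Q_n:=Q*\rho_n$, where $\rho_n$ is a smooth even probability density supported in $\{|x|\le1/n\}$. Since $\nabla Q$ is Lipschitz, $D^2Q_n=(D^2Q)*\rho_n$. Thus $\lambda I\le D^2Q_n\le\Lambda I$, and Lemma \ref{lem:smooth} applies with $U=Q_n$ and $\varepsilon=1/n$. It provides processes $Y^n$ with
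\[
\dd Y^n_t=\sigma_n(t,Y^n_t)\,\dd W_t,\qquad Y^n_t\sim\sqrt{t+1/n}\;\eta_{Q_n},
\]
where $\sigma_n(t,y):=\Sigma_{Q_n}(y/\sqrt{t+1/n})$.

We have $Q_n\to Q$ pointwise, $|\nabla Q_n-\nabla Q|\le\Lambda/n$, and $Q_n\ge Q$ by Jensen's inequality. By dominated convergence, $\eta_{Q_n}\to\eta_Q$ in law, with bounded fourth moments. Moreover,
\begin{equation}\label{eq:conv}
\sigma_n(t,y_n)\to\Sigma(y/\sqrt t)=\Sigma(y)\qquad\text{if }t>0\text{ and }y_n\to y\ne0.
\end{equation}
Indeed, $(\nabla Q_n)^{-1}\to\nabla Q^*$ uniformly because $\nabla Q^*$ is Lipschitz, and $D^2Q_n\to D^2Q$ locally uniformly on $\R^d_*$.

\smallskip
\emph{Step 2: The limit.}
The $\sigma_n$ are uniformly bounded, so the Burkholder--Davis--Gundy inequality gives $\E|Y^n_t-Y^n_s|^4\le C|t-s|^2$ with $C$ independent of $n$. Also $Y^n_0\to0$ in law. By Kolmogorov's tightness criterion and Skorokhod's representation theorem, we may pass to a subsequence and assume that $Y^n\to Y$ in $\Cscr$ a.s. Then $Y_t\sim\sqrt t\,\eta_Q$ for all $t\ge0$. In particular, $Y_t\ne0$ a.s.\ for each $t>0$. By \eqref{eq:conv}, Fubini's theorem and bounded convergence,
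\[
N^n_t:=Y^n_t(Y^n_t)^T-\int_0^t\sigma_n^2(r,Y^n_r)\,\dd r
\ \longrightarrow\
N_t:=Y_tY_t^T-\int_0^t\Sigma^2(Y_r)\,\dd r\quad\text{a.s.}
\]
For fixed $t$, the variables $Y^n_t$ and $N^n_t$ are bounded in $L^2$, so they converge in $L^1$. Their increments over $[s,t]$ are orthogonal to every bounded continuous function of $Y^n|_{[0,s]}$, and this passes to the limit. Hence $Y$ and $N$ are continuous martingales for the filtration of $Y$, and thus for its usual augmentation. By L\'evy's characterization, $W:=\int_0^\cdot\Sigma(Y_r)^{-1}\,\dd Y_r$ is a Brownian motion, and with it $Y$ solves \eqref{eq:Y}.

\smallskip
\emph{Step 3: Transforming back.}
Let $V:=\nabla Q^*(Y)$, so that $V_t\sim\sqrt t\,\xi_Q$. By Proposition \ref{prop:Legendre}, $V$ solves \eqref{eq:V} on $[s,\infty)$ for every $s>0$. The matrix $A$ is bounded, and
\[
\E\int_0^T|B(V_t)|\,\dd t\le2C\sqrt T\;\E\bigl[|\xi_Q|^{-1}\bigr]<\infty
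\]
because $d\ge2$. We may therefore let $s\downarrow0$, and $V$ solves \eqref{eq:V} on $[0,\infty)$ with $V_0=0$. By \eqref{eq:frozen}, the process $X^z:=z-V$, driven by $-W$, satisfies Definition \ref{def:MV} with $u=f^z_Q$.
\end{proof}

\section{Uniqueness and the nonlinear Markov property}\label{sec:Markov}

The following notions go back to McKean \cite{McKean}. We use the formulation of \cite{ABR,RR}, as in \cite[Definitions 4.1 and 4.2]{ORS}.

\begin{definition}[Nonlinear Markov processes and cores]\label{def:core}\
\begin{enumerate}[(i)]
\item Let $\mathcal P_0$ be a set of probability measures on $\R^d$. Let $\{P^\zeta\}_{\zeta\in\mathcal P_0}$ be probability measures on $\Cscr$ whose marginals $\mu^\zeta_t:=P^\zeta\circ\pi_t^{-1}$ lie in $\mathcal P_0$ and satisfy $\mu_0^\zeta=\zeta$. Write $P^{\zeta,x}$ for the regular conditional distribution of $P^\zeta$ given $\pi_0=x$. The family is a \emph{nonlinear Markov process} if
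\begin{equation}\label{eq:NLMP}
P^\zeta(\pi_{s+t}\in E\,|\,\pi_r,\ r\le s)=P^{\mu^\zeta_s,\pi_s}(\pi_t\in E)\qquad P^\zeta\text{-a.s.}
\end{equation}
for all $\zeta\in\mathcal P_0$, $s,t\ge0$ and Borel sets $E\subseteq\R^d$.
\item Let $\{P^z\}_{z\in\R^d}$ be probability measures on $\Cscr$ with marginals $\mu^z_t$, such that $\mu^z_0=\delta_z$ and $(t,z)\mapsto\mu^z_t$ is injective. The family is a \emph{nonlinear Markov core} for these marginals if the measures $P^{\mu^z_t}:=P^z\circ\Pi_t^{-1}$ form a nonlinear Markov process with $\mathcal P_0=\{\mu^z_t\,|\,t\ge0,\ z\in\R^d\}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}\
\begin{enumerate}[(i)]
\item For every $z\in\R^d$, all weak solutions to \eqref{eq:MV} with $X_0=z$ and $u=f^z_Q$ have the same path law $P^z$.
\item The family $\{P^z\}_{z\in\R^d}$ is a nonlinear Markov core for the Finsler heat kernel.
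\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:uniqueness}}\label{sec:proof}

Both assertions come from the following representation.

\begin{proposition}[Solution map]\label{prop:map}
For each $z\in\R^d$ there is a Borel map $F^z:\R^d\times\Cscr\to\Cscr$ such that every solution to \eqref{eq:X} with $X_0\ne z$ a.s.\ satisfies $X=F^z(X_0,W)$ a.s. Moreover, $X$ is adapted to the completed filtration generated by $X_0$ and $W$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Legendre}, $Y:=\nabla Q(z-X)$ solves \eqref{eq:Y} driven by $-W$ and never vanishes. By Lemma \ref{lem:Q}(ii), the coefficient $\Sigma_k(y):=\min\{1,k|y|\}\,\Sigma(y)$ is bounded and globally Lipschitz, and it equals $\Sigma(y)$ for $|y|\ge1/k$. So, by (F1), $Y$ agrees with $F_{\Sigma_k}(Y_0,-W)$ until the first time that $|Y|\le1/k$. These times tend to infinity. Hence $X=F^z(X_0,W)$ a.s., where
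\[
F^z(x,w):=\lim_{k\to\infty}\Bigl(z-\nabla Q^*\circ F_{\Sigma_k}\bigl(\nabla Q(z-x),-w\bigr)\Bigr)
\]
if the limit exists in $\Cscr$, and $F^z(x,w)$ is the constant path $x$ otherwise. Each approximating process is adapted to the stated filtration, hence so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
(i) Let $X$ be such a solution and let $s>0$. Then $(X_{s+\cdot},W^{(s)})$ solves \eqref{eq:X}, and $X_s\ne z$ a.s.\ because $X_s$ has a density. Thus $X_{s+\cdot}=F^z(X_s,W^{(s)})$. Let $K^z(x,\cdot)$ be the image of Wiener measure under $F^z(x,\cdot)$. Since $W^{(s)}$ is independent of $\Fscr_s$,
\begin{equation}\label{eq:Markov}
\Pbb(X_{s+\cdot}\in\Gamma\,|\,\Fscr_s)=K^z(X_s,\Gamma)\quad\text{a.s.}
\end{equation}
for every Borel set $\Gamma\subseteq\Cscr$. In particular, $\Law(X_{s+\cdot})=\int K^z(x,\cdot)f^z_Q(s,x)\,\dd x$ does not depend on the choice of $X$. As $X_{s+\cdot}\to X$ in $\Cscr$ for $s\downarrow0$, neither does $\Law(X)$.

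(ii) The density $f^z_Q(t)$ has its only maximum at $z$, with value $Z_Q^{-1}t^{-d/2}$, and $\mu^z_0=\delta_z$. So $(t,z)\mapsto\mu^z_t$ is injective.

Redefine $K^z$ at one point by $K^z(z,\cdot):=P^z$. This does not affect \eqref{eq:Markov} for $s>0$, and makes it true for $s=0$. For $r\ge0$, the measure $P^{\mu^z_r}$ is the law of $X^z_{r+\cdot}$. Its marginal at time $s$ is $\mu^z_{r+s}\in\mathcal P_0$, and \eqref{eq:Markov} at time $r$ shows that
\[
P^{\mu^z_r,x}=K^z(x,\cdot)\qquad\text{for }\mu^z_r\text{-a.e.\ }x.
\]
Now let $\zeta=\mu^z_r$. The last formula, with $r+s$ in place of $r$, shows that the right-hand side of \eqref{eq:NLMP} is $K^z(\pi_s,\{\pi_t\in E\})$, $P^\zeta$-a.s. By \eqref{eq:Markov} at time $r+s$ and the tower property, so is the left-hand side.
\end{proof}

\section{Strong solutions and the radial part}\label{sec:strong}

The next statement completes the proof of Theorem \ref{thm:main}.

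\begin{proposition}\label{prop:strong}
Let $z\in\R^d$ and $s>0$. Solutions to the first line of \eqref{eq:MV} with $u(t)=f^z_Q(s+t)$ and initial law $f^z_Q(s,x)\,\dd x$ are pathwise unique and strong. In particular, $X^z_{s+\cdot}$ is adapted to the completed filtration generated by $X^z_s$ and $W^{(s)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:frozen}, the equation is \eqref{eq:X}. The initial law does not charge $z$, so Proposition \ref{prop:map} applies.
\end{proof}

\begin{remark}
As usual for strong solutions with random initial data, the filtration includes the initial value. This is also how \cite[Proposition 6.1]{ORS} has to be read, since $X^z_s$ is nonconstant and independent of $W^{(s)}$.
\end{remark}

\begin{theorem}\label{thm:Bessel}
The process $R_t:=\|z-X^z_t\|^2$ is a squared Bessel process of dimension $d$ started at $0$. That is, $R_t=td+2\int_0^t\sqrt{R_r}\,\dd\beta_r$ for a real Brownian motion $\beta$.
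\end{theorem}

\begin{proof}
Let $V:=z-X^z$, and let $W$ be the Brownian motion driving it in \eqref{eq:V}. By Proposition \ref{prop:Legendre}, a.s.\ $V_r\ne0$ for all $r>0$. Lemma \ref{lem:Q}(iii) gives $LQ=d$ and $|A^{1/2}\nabla Q|^2=2Q$. Hence
\[
\beta_t:=\int_0^tR_r^{-1/2}\,(A^{1/2}\nabla Q)(V_r)\cdot\dd W_r
\]
is a Brownian motion, by L\'evy's characterization. Apply \eqref{eq:Ito} to $g=2Q$ on $[s,t]$ and let $s\downarrow0$.
\end{proof}

\section{An example with non-Lipschitz drift}\label{sec:example}

The drift $B$ involves three derivatives of $Q$, whereas $\Sigma$ involves two. The Legendre transform is therefore useful even away from the origin.

\begin{example}\label{ex:rough}
In polar coordinates on $\R^2$, let $Q=r^2p(\theta)^2/2$, where $p$ is a $2\pi$-periodic $C^3$-function with $p>0$ and $p+p''>0$. Then $\partial_r^2Q=p^2$ and $\det D^2Q=p^3(p+p'')$, so (H1)--(H3) hold. Differentiating $A=(D^2Q)^{-1}$ gives $(D^2Q)B=-\nabla\log\det D^2Q$. If $B$ is locally Lipschitz on $\R^2_*$, it follows that
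\[
\partial_\theta\log\det D^2Q=\frac{3p'}{p}+\frac{p'+p'''}{p+p''}
\]
is Lipschitz, and hence so is $p'''$. This fails for $p=1+\varepsilon\psi$, where $\varepsilon>0$ is small and $\psi$ is a $2\pi$-periodic $C^3$-function whose third derivative is not Lipschitz. The coefficient $\Sigma$ is nevertheless $C^1$ on $\R^2_*$.
\end{example}

\end{document}
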